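\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\AI}{\mathrm{And}^{I}}
\newcommand{\AII}{\mathrm{And}^{I\!I}}
\newcommand{\F}{\mathop{\mathbf F}\nolimits}
\newcommand{\La}{\mathop{\mathbf L}\nolimits}
\newcommand{\NL}{\mathop{\mathbf{NL}}\nolimits}
\newcommand{\spi}{\mathop{\mathbf{spi}}\nolimits}
\newcommand{\pit}{\mathop{\mathbf{pit}}\nolimits}
\newcommand{\grn}{\mathop{\mathbf{grn}}\nolimits}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\des}{des}
\newcommand{\sub}[2]{\par\medskip #1.\ \emph{#2}.\quad}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title{Andr\'e Permutations with Prescribed Ends;\\ a Two-Term Formula}
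\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{\emph{Key words and phrases.} Andr\'e permutations, Entringer
numbers, spike, pit, $cd$-monomials, inversions, $q$-commuting variables, twin
Seidel matrix sequence.\par
\emph{Mathematics Subject Classifications.} 05A05, 05A15, 05A30, 11B68.}}

\begin{abstract}
Andr\'e permutations of the first kind are counted by any number of initial
letters, any number of terminal letters, the descent set and the inversion
number, all at once. Up to a constant, the generating function is always a
difference of two explicit products. The same method gives the joint
distribution of the three statistics of Foata and Han, in elementary closed form
and with descents for both kinds, and lifts their twin Seidel matrices to
matrices of $cd$-polynomials.
\end{abstract}

{\small\noindent
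1. Introduction\\
\hspace*{1.5em}1. Andr\'e permutations and their statistics\\
\hspace*{1.5em}2. The basic series\\
\hspace*{1.5em}3. The two-term formula\\
\hspace*{1.5em}4. The triple distribution\\
\hspace*{1.5em}5. Twin Seidel matrices with polynomial entries\\
2. Admissible words and clean cuts\\
3. The proof of Proposition 1.1\\
4. The proof of the two-term formula\\
5. The distribution of the triple\\
6. The difference equations\\
References\par}

\section{Introduction}

The coefficients of $\tan z+\sec z$ count alternating permutations
\cite{An1881}, and Entringer \cite{En66} refined them by fixing the first
letter. They also count the two kinds of Andr\'e permutations of Foata and
Sch\"utzenberger \cite{FSch73}. Foata and Han \cite{FH16} found Entringer's
refinement in three statistics on the first kind: the first letter $\F$, the
spike $\spi$ and the next to the last letter $\NL$. They mapped this triple
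bijectively onto a triple $(\pit,\La,\grn)$ on the second kind. Their main
theorems give the distributions of the \emph{pairs} $(\F,\NL)$ and
$(\spi,\NL)$, by difference equations and by generating functions. The third
pair $(\F,\spi)$ is tabulated there for $n\le7$ and shown to have a symmetry.
The distribution of the triple is not computed.

Several other refinements are known. Counting Andr\'e permutations by descent set
gives the $cd$-index of the Boolean algebra (Purtill \cite{Pu93}, Stanley
\cite{St94}), and Hetyei \cite{He96} refined this by one end letter. Lin, Wen and
Yan \cite{LWY26} recently found the generating function for the first letter and
the number of descents, which answers a question of \cite{HHSYZ25}. Han, Ji and
Xiong \cite{HJX26} gave recurrences for descents and inversions, with no letter
prescribed. Fu \cite{Fu26} identified the distribution of $(\F,\NL)$ on
alternating Andr\'e permutations with a refinement of Poupard's triangle.

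The first aim of this paper is to remove the restriction to one letter at each
end. Theorem~\ref{main} counts Andr\'e permutations of the first kind with an
\emph{arbitrary} prefix and an \emph{arbitrary} suffix, by descent set and
inversion number. The second aim is to compute the distribution of the triple
(Theorem~\ref{triple} and Corollary~\ref{des}). The third is to show that the
difference equations of \cite{FH16} have a version that records the descent set
(Theorem~\ref{seidel}).

\sub{1.1}{Andr\'e permutations and their statistics}
All words have distinct real letters, $e$ is the empty word, and $|w|$ is the
length of $w$. Words of length at most one are Andr\'e of both kinds. A longer
word $w=v\min(w)\,v'$ is \emph{Andr\'e I} (resp.\ \emph{Andr\'e II}) if $v$ and
$v'$ are so and $v'$ contains $\max(vv')$ (resp.\ $\min(vv')$). Let $\AI_n$ and
$\AII_n$ be the sets of such permutations of $12\cdots n$.

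For $w=w_1\cdots w_n$ put $\F w=w_1$, $\La w=w_n$ and $\NL w=w_{n-1}$, and let
$\grn w$ be the greater neighbor of the maximum letter. The \emph{spike} $\spi w$
is the letter just before the leftmost letter smaller than $w_1$; it is $w_n$ if
there is no such letter. The \emph{pit} is $\min w$ if $w$ ends with its maximum;
otherwise $\pit(v\min(w)\,v')=\pit v'$. The numbers of descents and inversions
are $\des w$ and $\inv w$.

A \emph{fall} of a word is a factor (of consecutive letters) of length at least
two that starts with its own maximum and ends with its own minimum. It is
\emph{long} if its length is at least three. A word with no long fall is
\emph{admissible}. The elements of $\AI_n$ are exactly the words $w=w^\circ n$
where $w^\circ$ is an admissible permutation of $12\cdots(n-1)$
(Lemma~\ref{basic}).

Two descents of an admissible word $u$ never share a letter. Replace the two
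letters of each descent by a single $d$, and every other letter by $c$. This
gives a monomial $\omega(u)$ in two noncommuting variables, which encodes the
descent set of $u$. For instance, $\omega(35142)=cd^2$.

\sub{1.2}{The basic series}
Let $[n]_q!=\prod_{i=1}^n(1+q+\cdots+q^{i-1})$ and
$G_n=\sum q^{\inv w}\omega(w^\circ)$, summed over $w\in\AI_{n+1}$. Put
\[
G(z)=\sum_{n\ge0}G_n\frac{z^n}{[n]_q!},\qquad
E(z)=\sum_{n\ge0}G_n\frac{z^{n+1}}{[n+1]_q!},\qquad
H=G^{-1},\qquad \gamma=(c+dE)H .
\]
All our formulas are written with these series. The next proposition computes
them. It is essentially known: compare \cite{HJX26} for (i), \cite{St94} for (ii)
and \cite{FSch73} for (iii). A proof is given in Section~3.

\begin{proposition}\label{series}
{\rm(i)} We have $\gamma=H(c+Ed)$, $G_0=1$ and
\begin{equation}\label{rec}
G_{n+1}=c\,G_n+\sum_{k=1}^nq^k\qbin nk G_{k-1}\,d\,G_{n-k}.
\end{equation}
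{\rm(ii)} If $q=1$, then $\gamma=-H'$, $E=NG$ and $H=\frac12(1+N'-cN)$, where
\[
N(z)=\sum_{j\ge0}(c^2-2d)^j\Bigl(\frac{z^{2j+1}}{(2j+1)!}
-c\,\frac{z^{2j+2}}{(2j+2)!}\Bigr).
\]
{\rm(iii)} If $q=c=1$ and $d=t$, then $G=\psi^{-2}$, $E=\sigma/\psi$ and
$\gamma=-2\psi\psi'$, where
\[
\rho=\sqrt{1-2t},\qquad
\sigma(z)=\frac2\rho\sinh\frac{\rho z}2,\qquad
\psi(z)=\cosh\frac{\rho z}2-\frac1\rho\sinh\frac{\rho z}2 .
\]
\end{proposition}

In particular, $G=1/(1-\sin z)$ and $\gamma=\cos z$ when $q=c=d=1$.

\sub{1.3}{The two-term formula}
Fix $\nu$ real numbers, called \emph{marks}. They cut the line into open
\emph{gaps}, numbered $0,1,\dots,\nu$ in increasing order. Attach to the gaps
variables $x_0,\dots,x_\nu$ that commute with $q,c,d$ and satisfy
\[
x_jx_i=q\,x_ix_j\qquad(i<j).
\]
An \emph{interval} $I$ is a union of consecutive gaps, possibly empty, and $z_I$
is the sum of their variables. Put $Z=x_0+\cdots+x_\nu$. If $a,b$ are marks or
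$\pm\infty$, then $(a,b)$ is the union of the gaps above $a$ and below $b$. For a
series $f$ write
\[
f[I]=f(z_I),\qquad f_I[a,b]=f[I\cap(a,b)].
\]
The subscript $I$ is omitted, here and below, when $I$ is the union of all gaps.

A word is \emph{on $I$} if its letters lie in $I$. Two such words are
\emph{equivalent} if they are order isomorphic and corresponding letters lie in
the same gap. \emph{All sums over such words are taken over equivalence classes.}
If $u$ has $n_i$ letters in gap $i$, put
\[
\langle u\rangle=q^{\inv u}\,
\frac{x_0^{n_0}\cdots x_\nu^{n_\nu}}{[n_0]_q!\cdots[n_\nu]_q!}.
\]
For admissible words $P,Q$ made of marks, with no common letter, define
\[
K_I(P,Q)=\sum_{u\text{ on }I,\ PuQ\text{ admissible}}\omega(PuQ)\,\langle u\rangle .
\]

Suppose that the marks are exactly the letters of $PQ$, and let
$n=\nu+1+\sum n_i$. Relabel $PuQ$ increasingly by $1,\dots,n-1$ and append $n$.
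The $i$-th smallest mark then becomes $i+n_0+\cdots+n_{i-1}$. The classes $u$
with given $(n_0,\dots,n_\nu)$ thus correspond to the permutations $w\in\AI_n$
with \emph{prescribed values} for the first $|P|$ letters and for the $|Q|$
letters before $n$. Moreover,
\[
\inv w=\inv u+\inv(PQ)+\textstyle\sum_i\ell_in_i,
\]
where $\ell_i$ is the number of letters of $P$ above gap $i$ plus the number of
letters of $Q$ below it. Hence the series $K(P,Q)$ give the joint distribution of
these end letters, the descent set and the inversion number.

We attach a product to $P$ as follows. Let $P_0=P$ and $\mu_0=-\infty$. As long
as $P_{i-1}$ is nonempty and does not end with its maximum $M_i$, write
$P_{i-1}=W_i\,M_i\,\mu_i\,P_i$, where $\mu_i$ is a letter. If the process stops
at $P_r$, set
\begin{gather*}
\Lambda_I(P)=\lambda\,\Pi_r\cdots\Pi_1,\qquad
\Pi_i=G_I[\mu_i,M_i]\,H_I[\mu_{i-1},M_i],\\
\lambda=\begin{cases}\omega(P),&\text{if }P_r=e;\\
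\omega(P^-)\,\gamma_I[\mu_r,p],&\text{if $P_r\ne e$, where $P=P^-p$ and $p$ is a letter.}
\end{cases}
\end{gather*}
Dually, let $Q_0=Q$ and $M'_0=+\infty$. As long as $Q_{i-1}$ is nonempty and does
not start with its minimum $\mu'_i$, write $Q_{i-1}=Q_i\,M'_i\,\mu'_i\,W'_i$,
where $M'_i$ is a letter. If the process stops at $Q_{r'}$, set
\begin{gather*}
\Lambda^*_I(Q)=\Pi'_1\cdots\Pi'_{r'}\,\lambda',\qquad
\Pi'_i=H_I[\mu'_i,M'_{i-1}]\,G_I[\mu'_i,M'_i],\\
\lambda'=\begin{cases}\omega(Q),&\text{if }Q_{r'}=e;\\
\gamma_I[p,M'_{r'}]\,\omega(Q^-),&\text{if $Q_{r'}\ne e$, where $Q=pQ^-$ and $p$ is a letter.}
\end{cases}
\end{gather*}
Finally, a fall of $PQ$ is \emph{crossing} if it starts in $P$ and ends in $Q$.
If there is one, there is a unique longest one (see \S4.3).

\begin{theorem}\label{main}
If $PQ$ has no crossing fall, then $K(P,Q)=\Lambda(P)\,G(Z)\,\Lambda^*(Q)$.
Otherwise, let $J$ be the interval between the last and the first letter of the
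longest crossing fall. Then
\begin{equation}\label{twoterm}
K(P,Q)=\Lambda(P)\,G(Z)\,\Lambda^*(Q)-\Lambda_J(P)\,G[J]\,\Lambda^*_J(Q)+\varepsilon,
\end{equation}
where $\varepsilon=\omega(PQ)$ if $PQ$ is admissible, and $\varepsilon=0$ if not.
\end{theorem}

\emph{Example} 1. Let $P=m$ and $Q=k$ be single letters, and write $x,y,z$ for
$x_0,x_1,x_2$. Then
\begin{equation}\label{pair}
K(m,k)=\begin{cases}\gamma(x)\,G(Z)\,\gamma(z),&\text{if }m<k;\\
\gamma(x+y)\,G(Z)\,\gamma(y+z)-\gamma(y)G(y)\gamma(y)+d,&\text{if }m>k.\end{cases}
\end{equation}
For $q=c=d=1$ the odd and even parts of these two series are the four formulas of
\cite[Theorems 1.3 and 1.4]{FH16}. Taking $c=0$ selects the alternating
permutations studied in \cite{Fu26}. The one-sided case
$K(m,e)=\gamma(x_0)G(x_0+x_1)$, at $q=c=1$, is equivalent to the generating
function of \cite{LWY26}.

\smallskip
\emph{Example} 2. For $P=42$ and $Q=31$ the whole word $PQ$ is a fall, and
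\[
K(P,Q)=d\,G(x_2+x_3)\bigl(H(Z-x_4)\,G(Z)\,H(Z-x_0)-H(x_1+x_2+x_3)\bigr)G(x_1+x_2)\,d .
\]
The term of lowest degree, $q\,d^3x_0x_4$, stands for the permutation $5361427$.

\sub{1.4}{The triple distribution}
Let $w\in\AI_n$, $n\ge3$, and put $(m,s,k)=(\F,\spi,\NL)\,w$. If $m=1$, then
$s=n$, and deleting the letter $1$ reduces the count to
$K(e,k)=G(Z)\gamma[k,\infty]$. If $m\ge2$, then $m\le s\le n-1$ and
$k\notin\{m,s\}$. This leaves five relative orders for $m,s,k$: three with $m<s$
and two with $m=s$.

Fix one of the five orders and regard $m,s,k$ as the marks. For a permutation $w$
of that type, let $n_i$ be the number of letters of $w^\circ$ in gap $i$. With
$\chi$ denoting truth value, put
\[
\kappa=\begin{cases}m+s+n-k-4-\chi(k<m)-\chi(k<s),&\text{if }m<s;\\
m+n-k-2-\chi(k<m),&\text{if }m=s,\end{cases}
\]
and, summing over all $n$ and all $w\in\AI_n$ of that type with $m\ge2$,
\[
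T=\sum_wq^{\inv w-\kappa}\,\omega(w^\circ)\,
\frac{x_0^{n_0}\cdots x_\nu^{n_\nu}}{[n_0]_q!\cdots[n_\nu]_q!}.
\]

\begin{theorem}\label{triple}
Let $\pi=c\,G(q^{-1}z_{(m,s)})$ if $m<s$, and $\pi=1$ if $m=s$. For each of the
five orders,
\begin{align*}
T=\pi\,d\,\Bigl\{&\bigl(E[-\infty,s]-E[m,s]\bigr)H[-\infty,s]\,G(Z)\,\gamma[k,\infty]\\
&+\chi(k<m)\Bigl(1-\bigl(E[k,s]-E[m,s]\bigr)\gamma[k,s]\Bigr)\Bigr\}.
\end{align*}
\end{theorem}

\begin{corollary}\label{des}
For $n\ge2$ the statistics $(\F,\spi,\NL,\des)$ on $\AI_n$ and
$(\pit,\La,\grn,\des)$ on $\AII_n$ are equidistributed. Let $q=c=1$, $d=t$, and
let $X,Y,W,V$ be the sums $z_I$ for $I=(-\infty,m)$, $(m,s)$, $(k,m)$,
$(k,\infty)$, respectively. Then their common generating function is
\begin{equation}\label{Tt}
T=\frac t{\psi(Y)^3}\Bigl\{\frac{\sigma(X)\,\psi(X+Y)\,\gamma(V)}{\psi(Z)^2}
+\chi(k<m)\bigl(\psi(Y)+2\sigma(W)\psi'(W+Y)\bigr)\Bigr\}.
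\end{equation}
For the pair $(m,s)=(\F,\spi)\,w$ we have
\begin{equation}\label{Fspi}
\sum_{n}\ \sum_{\substack{w\in\AI_n\\2\le m<s}}t^{\des w}\frac{x^{m-1}}{(m-1)!}
\frac{y^{s-m-1}}{(s-m-1)!}\frac{z^{n-1-s}}{(n-1-s)!}
=\frac{t\,\sigma(x)\,\psi(x+y)}{\psi(y)^3\,\psi(x+y+z)^2}.
\end{equation}
The permutations with $m=s$ are counted by the right-hand side at $y=0$, the
factor in $y$ being dropped on the left.
\end{corollary}

For instance, at $t=1$ the coefficients of $xy^3/3!$ and $x^3z^2/(3!\,2!)$ in
\eqref{Fspi} are $22$ and $31$. They are the entries $(\F,\spi)=(2,6)$ and
$(4,4)$ for $n=7$ in \cite[Table 4.1]{FH16}.

\sub{1.5}{Twin Seidel matrices with polynomial entries}
For $n\ge3$ and $1\le m,k\le n$, let $a_n(m,k)$ (resp.\ $b_n(m,k)$) be the sum of
$\omega(w^\circ)$ over the $w\in\AI_n$ with $(\F,\NL)\,w=(m,k)$ (resp.\
$(\spi,\NL)\,w=(m,k)$). A permutation that starts with a descent has $\F=\spi$.
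Hence every monomial of $a_n(m,k)-b_n(m,k)$ starts with $c$. Replace that initial
$c$ by $d$ and call the result $g_n(m,k)$. Write
$\Delta a_n(m,k)=a_n(m+1,k)-a_n(m,k)$, and likewise for $b_n$.

\begin{theorem}\label{seidel}
The nonzero entries for $n=3$ are $a_3(1,2)=b_3(3,2)=c^2$ and
$a_3(2,1)=b_3(2,1)=d$. For $n\ge4$ the entries are determined by the following
rules.
\begin{itemize}
\item[\rm(i)] Both matrices vanish on the diagonal and in column $n$. Moreover,
$a_n(n,k)=b_n(1,k)=b_n(n,1)=0$, and
$a_n(1,k)=b_n(n,k)=c\sum_ma_{n-1}(m,k-1)$ for $2\le k\le n-1$.
\item[\rm(ii)] $a_n(k+1,k)=a_n(k,k+1)$ and $b_n(k+1,k)=b_n(k,k+1)$ for
$1\le k\le n-2$.
\item[\rm(iii)] Let $k'=k-1$ if $3\le m+2\le k\le n-1$, and $k'=k$ if
$2\le k+1\le m\le n-2$. In both ranges,
\begin{align*}
\Delta a_n(m,k)&=-c\,a_{n-1}(m,k')+g_{n-1}(m,k'),\\
\Delta b_n(m,k)&=\phantom{-}c\,b_{n-1}(m,k')+g_{n-1}(m,k').
\end{align*}
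\end{itemize}
For $c=1$, $d=t$, the entries $b_n(m,k)$ also count $\AII_n$ by $(\La,\grn)$ and
$\des$.
\end{theorem}

For $c=d=1$ rule (iii) reads $\Delta a_n=-b_{n-1}$, $\Delta b_n=a_{n-1}$. These
are the difference equations of \cite[Theorem 1.2]{FH16}.

{\small
\[
\begin{pmatrix}
\cdot&c^2d&c^2d+cdc&c^4+cdc\\
c^2d&\cdot&cdc+d^2&cdc+dc^2\\
d^2&cdc+d^2&\cdot&dc^2\\
\cdot&d^2&dc^2&\cdot\\
\cdot&\cdot&\cdot&\cdot
\end{pmatrix}\quad
\begin{pmatrix}
\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&d^2&dc^2\\
d^2&d^2&\cdot&cdc+dc^2\\
c^2d&cdc+d^2&cdc+dc^2&\cdot\\
\cdot&c^2d&c^2d+cdc&c^4+cdc
\end{pmatrix}
\]
\begin{center}Table 1.1: the matrices $(a_5(m,k))$ and $(b_5(m,k))$, without
their zero last columns\end{center}}

These results have two limits. For general $q$ the series $G$ is given by
\eqref{rec}, and no elementary form is claimed for it. For the second kind we
obtain the number of descents, but not the descent set or the inversion number.
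The descent set does not transfer: $14523\in\AII_5$ has $\grn=4$ and a descent in
position $3$, which no element of $\AI_5$ with $\NL=4$ can have.

\section{Admissible words and clean cuts}

Call the cut $U|V$ of a word $UV$ \emph{clean} in each of the following cases:
$U$ or $V$ is empty; the last letter of $U$ is smaller than every letter of $V$;
the first letter of $V$ is greater than every letter of $U$.

\begin{lemma}\label{cut}
If $U|V$ is clean, no fall meets both $U$ and $V$. Hence $UV$ is admissible if
and only if $U$ and $V$ are, and then $\omega(UV)=\omega(U)\omega(V)$.
\end{lemma}

\begin{proof}
Such a fall would contain the last letter of $U$ and the first letter of $V$. In
the second case of the definition it would not end with its minimum. In the third
it would not start with its maximum. Descents are falls, so the identity for
$\omega$ follows.
\end{proof}

Part (c) of the next lemma is known; see \cite[\S2]{Fu26}. Part (d) underlies the
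tight permutations of \cite[\S6.2]{FH16}.

\begin{lemma}\label{basic}
Let $u$ be a nonempty word.
\begin{itemize}
\item[\rm(a)] If $M>\max u$, then $Mu$ is admissible if and only if $u$ is
admissible and starts with its minimum.
\item[\rm(b)] If $\mu<\min u$, then $u\mu$ is admissible if and only if $u$ is
admissible and ends with its maximum.
\item[\rm(c)] The word $u$ is Andr\'e I if and only if it is admissible and ends
with its maximum.
\item[\rm(d)] Let $u$ be Andr\'e I. Its spike exceeds all letters to its left. If
$x<\max u$ is not a letter of $u$, then $xu$ is Andr\'e I if and only if
$x<\spi u$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A long fall starts at $M$ exactly when some letter of $u$ other than the
first is smaller than all letters before it. Part (b) is symmetric.

(c) Let $u=v\mu v'$ with $\mu=\min u$ and $|u|\ge2$. The cut after $\mu$ is
clean. By (b), $u$ is admissible if and only if $v$ and $v'$ are admissible and
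$v$ is empty or ends with its maximum. Also, $u$ ends with its maximum if and
only if $v'$ contains $\max u$ and ends with it. By induction, these conditions
together say that $v,v'$ are Andr\'e I and that $\max(vv')$ lies in $v'$.

(d) Let $\spi u=u_i$. If $i=|u|$, then $u_i=\max u$ by (c). Otherwise $u_{i+1}$
is the minimum of $u_1\cdots u_{i+1}$, and $u_i=\max(u_1\cdots u_i)$ by (b). A
long fall starting at $x$ ends with a letter smaller than $u_1$. It therefore
contains $u_i$, which forces $x>u_i$. Conversely, if $x>u_i$, then $i<|u|$ and
$xu_1\cdots u_{i+1}$ is a long fall.
\end{proof}

The next lemma is the usual product rule for $q$-exponential series (see
\cite{Ge82}), written in the $q$-commuting variables of Sch\"utzenberger
\cite{Sch53}. It shows that a unique factorization of words along clean cuts
gives a product of series. We shall use it in that way without further mention.

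\begin{lemma}\label{product}
Fix the classes of two words $U,V$. The sum of $\langle UV\rangle$ over the
classes of concatenations of a word from the first class with a word from the
second is $\langle U\rangle\langle V\rangle$.
\end{lemma}

\begin{proof}
Let $U$ and $V$ have $n_i$ and $n'_i$ letters in gap $i$. A class of $UV$ is a
choice, in each gap, of an interlacing of these two sets of values. The
inversions between $U$ and $V$ inside gap $i$ contribute $\qbin{n_i+n'_i}{n_i}$.
Those between different gaps contribute $q^h$, where $h=\sum_{i>j}n_in'_j$. The
same power appears when the product of the two monomials in $x_0,\dots,x_\nu$ is
put in increasing order.
\end{proof}

A class of words of length $n$ on $I$ consists of a permutation of $12\cdots n$
together with the numbers $n_i$. The $q$-multinomial theorem gives
$z_I^n/[n]_q!=\sum\prod_ix_i^{n_i}/[n_i]_q!$. Therefore
\begin{equation}\label{GE}
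\sum_u\omega(u)\langle u\rangle=G[I],\qquad
\sum_{\mu v}\omega(v)\langle\mu v\rangle=E[I].
\end{equation}
The first sum runs over all admissible words on $I$. The second runs over the
nonempty ones that start with their minimum $\mu$.

Finally, reverse all words and change the sign of all letters and marks. This
preserves admissibility and $\inv$, and it reverses $\omega$ (compare
\cite[Proposition 2.3]{FH16}). So each $G_n$ is invariant under reversal of its
monomials. On series, the operation is the anti-automorphism that fixes $q,c,d$
and sends $x_i$ to $x_{\nu-i}$. It exchanges the roles of $P$ and $Q$. We refer
to it as \emph{duality}.

\section{The proof of Proposition 1.1}

(i) Write an admissible permutation of $12\cdots(n+1)$ as $A\,1\,B$. By
Lemmas~\ref{cut} and~\ref{basic}(b), the conditions are that $B$ is admissible
and that $A$ is either empty or an admissible word followed by $\max A$. If
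$|A|=k$, the letter $1$ takes part in $k$ inversions, and the inversions between
$A$ and $B$ contribute $\qbin nk$. This proves \eqref{rec}.

Put $S=c+E(qz)d$ and $S^*=c+dE(qz)$. Recurrence \eqref{rec} and its reversal read
\begin{equation}\label{qdiff}
\frac{G(z)-G(qz)}{(1-q)z}=S\,G(z)=G(z)\,S^* .
\end{equation}
Thus $G(qz)=(1-(1-q)zS)G(z)$, and so
$G(qz)S^*=(1-(1-q)zS)\,S\,G(z)=S\,G(qz)$. Replacing $qz$ by $z$ gives
$G(c+dE)=(c+Ed)G$, that is, $\gamma=H(c+Ed)$. In particular, $\gamma$ is also
invariant under reversal.

(ii) For $q=1$ we have $E'=G$ and $G'=(c+Ed)G=G(c+dE)$. Hence
$H'=-HG'H=-\gamma$. Adding the two expressions for $G'$ and integrating gives
\[
2G=2+cE+E(c+dE).
\]
Put $N=EH$ and multiply on the right by $H$. We get $2=2H+cN+E\gamma$. Since
$N'=1-E\gamma$, it follows that
\begin{equation}\label{linear}
N'=2H-1+cN,\qquad H'=-\gamma=-cH-dN .
\end{equation}
Therefore $N''=(c^2-2d)N-c$, with $N(0)=0$ and $N'(0)=1$. The stated series is
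the solution of this equation, and \eqref{linear} gives $H$.

(iii) Here $N=\rho^{-1}\sinh\rho z-\rho^{-2}(\cosh\rho z-1)=\sigma\psi$, and
$\frac12(1+N'-N)=\psi^2$.\qed

\section{The proof of the two-term formula}

Put
\[
\Omega_I(P)=K_I(P,e)\,H[I],\qquad \Omega^*_I(Q)=H[I]\,K_I(e,Q),
\]
\[
C_I(P,Q)=K_I(P,Q)-\Omega_I(P)\,K_I(e,Q)=K_I(P,Q)-\Omega_I(P)\,G[I]\,\Omega^*_I(Q).
\]
The main point is that $C_I(P,Q)$ does not change when $I$ is shrunk suitably.

\sub{4.1}{Shrinking the interval}
Let $P\ne e$ and $M=\max P$, and put $I_1=I\cap(-\infty,M)$. A word $u$ on $I$
that is not on $I_1$ factors uniquely as $UV$, where $U$ is on $I_1$ and $V$
starts with a letter greater than $M$. The cuts $PU|VQ$ and $U|VQ$ are clean. Let
$\Theta(Q)=\sum\omega(VQ)\langle V\rangle$, summed over those $V$ for which $VQ$
is admissible. Then
\begin{align}
K_I(P,Q)&=K_{I_1}(P,Q)+K_{I_1}(P,e)\,\Theta(Q),\label{row1}\\
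K_I(e,Q)&=K_{I_1}(e,Q)+G[I_1]\,\Theta(Q).\label{row2}
\end{align}

\begin{proposition}\label{shrink}
With this notation, $\Omega_I(P)=\Omega_{I_1}(P)$ and $C_I(P,Q)=C_{I_1}(P,Q)$.
Dually, if $Q\ne e$, then $C_I(P,Q)$ is unchanged when $I$ is replaced by
$I\cap(\min Q,\infty)$.
\end{proposition}

\begin{proof}
For $Q=e$ the two identities read $K_I(P,e)=K_{I_1}(P,e)(1+\Theta(e))$ and
$G[I]=G[I_1](1+\Theta(e))$. This gives the first assertion. Now multiply
\eqref{row2} on the left by $\Omega_I(P)=\Omega_{I_1}(P)$ and subtract the result
from \eqref{row1}. The terms in $\Theta(Q)$ cancel.
\end{proof}

\sub{4.2}{One prescribed end}
We now identify $\Omega$ and $\Omega^*$ with the products of \S1.3.

\begin{proposition}\label{oneend}
For every interval $I$ we have $\Omega_I(P)=\Lambda_I(P)$ and
$\Omega^*_I(Q)=\Lambda^*_I(Q)$.
\end{proposition}

\begin{proof}
By duality it suffices to treat $P$. We use induction on $|P|$, the case $P=e$
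being trivial. Keep the notation of \S4.1, so that
$\Omega_I(P)=K_{I_1}(P,e)H[I_1]$. For $u$ on $I_1$ the cut of $Pu$ just before
$M$ is clean.

If $P=P^-M$, then Lemma~\ref{basic}(a) and \eqref{GE} give
$K_{I_1}(P,e)=\omega(P^-)(c+dE[I_1])$. Hence
$\Omega_I(P)=\omega(P^-)\gamma[I_1]=\Lambda_I(P)$.

Otherwise $P=W_1M\mu_1P_1$. By Lemma~\ref{basic}(a), all letters of $P_1$ exceed
$\mu_1$. By the same lemma, $Pu$ is admissible if and only if $u$ is on
$I'=I\cap(\mu_1,M)$ and $P_1u$ is admissible. The cut after $\mu_1$ is then
clean. Thus
\[
\Omega_I(P)=\omega(W_1M\mu_1)\,K_{I'}(P_1,e)\,H[I_1]
=\omega(W_1M\mu_1)\,\Lambda_{I'}(P_1)\,G[I']\,H[I_1].
\]
Here $G[I']H[I_1]=\Pi_1$. Since the letters of $P_1$ lie between $\mu_1$ and $M$,
we also have $\omega(W_1M\mu_1)\Lambda_{I'}(P_1)=\lambda\,\Pi_r\cdots\Pi_2$.
\end{proof}

\sub{4.3}{Two prescribed ends}
The union of two crossing falls is again a crossing fall. Indeed, the one that
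starts first contains the first letter of the other, and the one that ends last
contains the last letter of the other. So the longest crossing fall is unique.
Define $J=J(P,Q)$ as in Theorem~\ref{main}, and let $J=\emptyset$ if there is no
crossing fall.

\begin{proposition}\label{twoends}
For every interval $I$ we have $C_I(P,Q)=C_{I\cap J}(P,Q)$.
\end{proposition}

\begin{proof}
We use induction on $|P|+|Q|$. If $P$ or $Q$ is empty, both sides vanish.
Otherwise let $M=\max P$, $\mu=\min Q$ and $I'=I\cap(\mu,M)$.
Proposition~\ref{shrink} gives $C_I(P,Q)=C_{I'}(P,Q)$. Clearly
$J\subset(\mu,M)$, so that $I'\cap J=I\cap J$. There are three cases.

(1) Suppose that $\min P<\mu$. Write $P=P'P''$, where $P'$ ends with $\min P$.
For every $u$ on $I'$, the cut after $P'$ is clean in $PuQ$ and in $Pu$. Hence
\[
C_{I''}(P,Q)=\omega(P')\,C_{I''}(P'',Q)\qquad\text{for every interval }I''\subset I'.
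\]
No fall of $PQ$ crosses that cut, so $J(P'',Q)=J$. By induction,
$C_{I'}(P'',Q)=C_{I'\cap J}(P'',Q)$. It remains to multiply on the left by
$\omega(P')$.

(2) The case $\max Q>M$ is dual to (1).

(3) In the remaining case, $M$ and $\mu$ are the maximum and the minimum of $PQ$.
The factor from $M$ to $\mu$ is then a crossing fall. It is the longest one,
because a fall can contain $M$ only as its first letter and $\mu$ only as its
last. Thus $J=(\mu,M)$ and $I'=I\cap J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions~\ref{oneend} and~\ref{twoends},
\[
K(P,Q)-\Lambda(P)G(Z)\Lambda^*(Q)=C_J(P,Q)=K_J(P,Q)-\Lambda_J(P)G[J]\Lambda^*_J(Q).
\]
If there is no crossing fall, then $PQ$ is admissible and
$C_\emptyset(P,Q)=\omega(PQ)-\omega(P)\omega(Q)=0$. Otherwise, inserting a
nonempty word on $J$ between $P$ and $Q$ turns the longest crossing fall into a
long fall. So only $u=e$ can contribute to $K_J(P,Q)$, and
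$K_J(P,Q)=\varepsilon$.
\end{proof}

\section{The distribution of the triple}

\sub{5.1}{The proof of Theorem \ref{triple}}
For $Q=e$ or $Q=k$, let $R_I(Q)$ be the part of $K_I(s,Q)$ that comes from the
words $u$ such that $uQ$ is nonempty and starts with a letter smaller than $m$.

Suppose that $m<s$. By Lemma~\ref{basic}(d), the permutations to be counted are
those with $w^\circ=m\,v\,s\,u\,k$, where $v$ is on $(m,s)$ and $uk$ starts below
$m$. The cuts after $m$ and before $s$ are clean. The letter $m$ takes part in
$m-1$ inversions, the letter $s$ in $s-2-|v|$ further ones, and the letter $k$ in
$n-1-k-\chi(k<m)-\chi(k<s)$ further ones. Hence
$\inv w-\kappa=\inv(vu)-|v|$. If $m=s$, then $w^\circ=s\,u\,k$ and
$\inv w-\kappa=\inv u$. In both cases
\begin{equation}\label{TR}
T=\pi\,R(k).
\end{equation}

Let $I_1=(-\infty,s)$. The factorization $u=UV$ of \S4.1, with $P=s$, gives
\begin{equation}\label{R}
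R(Q)=R_{I_1}(Q)+R_{I_1}(e)\,\Theta(Q).
\end{equation}
By \eqref{row2} and Proposition~\ref{oneend},
\begin{equation}\label{Theta}
\Theta(e)=H[I_1]\,G(Z)-1,\qquad
\Theta(k)=H[I_1]\,G(Z)\,\gamma[k,\infty]-\gamma[k,s].
\end{equation}

For a mark $\ell\le s$, consider the nonempty words $u$ on $I_1$ that start below
$\ell$ and make $su$ admissible. By Lemma~\ref{basic}(a) and \eqref{GE}, their
series, with weight $\omega(su)$, is
\[
D(\ell)=d\,\bigl(E[-\infty,s]-E[\ell,s]\bigr).
\]
In particular, $R_{I_1}(e)=D(m)$. We claim that, with $\ell=\min(k,m)$,
\begin{equation}\label{R1}
R_{I_1}(k)=\chi(k<m)\,d+D(\ell)\,\gamma[k,s].
\end{equation}

If $k>s$, the cut before $k$ is clean and $\gamma[k,s]=\gamma(0)=c$, so
\eqref{R1} holds. Let $k<s$. The empty word contributes $\chi(k<m)\,d$. If $u$ is
nonempty and $suk$ is admissible, then $uk$ starts with its minimum. So $u$
starts below $m$ if and only if it starts below $\ell$. Write such a word as
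$U_1U_2$, where $U_1$ ends with the last letter of $u$ smaller than $k$. Then
$U_2$ is on $(k,s)$, and the cut after $U_1$ is clean in $su$ and in $suk$. Let
$\Xi$ be the series of the possible words $U_1$, with weight $\omega(sU_1)$. Then
$D(\ell)=\Xi\,G[k,s]$, while the nonempty words contribute
\[
\Xi\,K_{(k,s)}(e,k)=\Xi\,G[k,s]\,\gamma[k,s]=D(\ell)\,\gamma[k,s]
\]
to $R_{I_1}(k)$. This proves \eqref{R1}.

Combining \eqref{R}, \eqref{Theta} and \eqref{R1}, we get
\[
R(k)=D(m)H[I_1]G(Z)\gamma[k,\infty]+\chi(k<m)\bigl(d+(D(k)-D(m))\gamma[k,s]\bigr).
\]
With \eqref{TR}, this is the theorem.\qed

\sub{5.2}{The proof of Corollary \ref{des}}
Both $\sigma$ and $\psi$ satisfy $f''=\rho^2f/4$. Hence
$\sigma(a+b)\psi(b)-\sigma(b)\psi(a+b)$ does not depend on $b$, and
\[
E(a+b)-E(b)=\frac{\sigma(a)}{\psi(a+b)\,\psi(b)}.
\]
Insert this and Proposition~\ref{series}(iii) into Theorem~\ref{triple}. Since
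$\pi=\psi(Y)^{-2}$ in all cases, we obtain \eqref{Tt}. If only $m$ and $s$ are
marked, the argument of \S5.1 gives the series
$\pi R(e)=\pi D(m)H[I_1]G(Z)$, which is \eqref{Fspi}.

For the second kind we use the following result \cite[(3.4) and Theorem
3.3]{FH16}. Define $\phi$ on Andr\'e I words by $\phi(w)=w$ if $|w|\le2$. For
longer $w$, with two smallest letters $a_1<a_2$, let
\[
\phi(w)=\phi(v_1)\,a_1\,\phi(v_0a_2v_2)\qquad
\text{if}\quad w=v_0a_1v_1a_2v_2\quad\text{or}\quad w=v_0a_2v_2a_1v_1 .
\]
Then $\phi$ is a bijection of $\AI_n$ onto $\AII_n$, and
$(\F,\spi,\NL)\,w=(\pit,\La,\grn)\,\phi(w)$.

In the second form $v_1$ contains the maximum, so it is nonempty. For both forms
we therefore have
\[
\des w=\des v_1+\chi(v_1\ne e)+\des(v_0a_2v_2).
\]
By induction, the right-hand side equals $\des\phi(w)$.\qed

\section{The difference equations}

In this section $q=1$ and $Z=x+y+z$. For a series $f$ put
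\[
\mathcal U(f)=f(x)\,G(Z)\,\gamma(z),\qquad
\mathcal L(f)=f(x+y)\,G(Z)\,\gamma(y+z)+f'(y).
\]
Say that $f$ \emph{represents} an array $h_n(m,k)$ if
\begin{align*}
\mathcal U(f)&=\sum_{1\le m<k\le n-1}h_n(m,k)\,
\frac{x^{m-1}}{(m-1)!}\frac{y^{k-m-1}}{(k-m-1)!}\frac{z^{n-1-k}}{(n-1-k)!},\\
\mathcal L(f)&=\sum_{1\le k<m\le n-1}h_n(m,k)\,
\frac{x^{k-1}}{(k-1)!}\frac{y^{m-k-1}}{(m-k-1)!}\frac{z^{n-1-m}}{(n-1-m)!}.
\end{align*}
We have $(\partial_x-\partial_y)\,\mathcal U(f)=\mathcal U(f')$ and
$(\partial_y-\partial_z)\mathcal L(f)=\mathcal L(f')$. Comparing coefficients
gives the following rule.

\smallskip
$(*)$ \emph{If $f$ represents $h$, then $f'$ represents the array whose entry of
index $(n-1;m,k')$ is $\Delta h_n(m,k)$, with $k'$ and the ranges as in
Theorem~\ref{seidel}(iii).}

\begin{proposition}\label{rep}
The series $\gamma$ represents $a_n(m,k)$, and $\beta=\gamma-cN'$ represents
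$b_n(m,k)$.
\end{proposition}

\begin{proof}
Differentiating $\gamma=(c+dE)H$ gives $\gamma'=d-\gamma G\gamma$. So the first
assertion is \eqref{pair}.

On nonconstant monomials define a linear map $\tau$ by $\tau(cW)=W$ and
$\tau(dW)=cW$. Deleting the first letter of an admissible word applies $\tau$ to
its $cd$-monomial. Let $\hat k=k+1$ if $k\ge m$, and $\hat k=k$ if $k<m$. By
Lemma~\ref{basic}(d), for $m\le n$ and $k\le n-1$, this deletion followed by
relabeling is a bijection from the $w\in\AI_{n+1}$ with
$(\F,\NL)\,w=(m,\hat k)$ onto the $w\in\AI_n$ with $\spi w\ge m$ and $\NL w=k$.
Hence
\[
\tau\,a_{n+1}(m,\hat k)=\sum_{j\ge m}b_n(j,k).
\]
If $k\ne m$, then $\hat k$ is the same for $m$ and for $m+1$. Therefore
$b_n(m,k)=-\tau\,\Delta a_{n+1}(m,\hat k)$ for $k\ne m\le n-1$. The map $\tau$
acts only on the leftmost factor of a product. By $(*)$, the array $b$ is thus
represented by $-\tau(\gamma')$. As $\gamma=cH+dN$, this series equals
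$-(H+cN)'=\gamma-cN'$.
\end{proof}

For $c=d=1$ we have $\beta=\sin z$, and $\mathcal U(\beta)$, $\mathcal L(\beta)$
give the generating functions of \cite[Theorems 1.5 and 1.6]{FH16}.

\begin{proof}[Proof of Theorem \ref{seidel}]
The values for $n=3$ come from $123$ and $213$. The zeros in (i) follow from the
definitions. The rest of (i) holds because $\F w=1$ if and only if $\spi w=n$,
and deleting an initial letter $1$ removes an initial $c$.

At $y=0$ the series $\mathcal L(f)$ and $\mathcal U(f)$ differ by the constant
$f'(0)$, which concerns only $n=3$. This gives (ii).

Since $\gamma-\beta=cN'$, the array $g$ is represented by $dN'$. By
\eqref{linear} we have $N''=-2\gamma+cN'=-\gamma-\beta$, and so
\[
\gamma'=cH'+dN'=-c\gamma+dN',\qquad \beta'=\gamma'-cN''=c\beta+dN'.
\]
By $(*)$ these two identities are (iii).

The rules determine all entries. Above the diagonal, each column is filled from
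its top entry by (iii). Rule (ii) then gives the entries just below the diagonal,
rule (iii) continues down to row $n-1$, and rule (i) gives row $n$. The last
assertion of the theorem follows from Corollary~\ref{des}.
\end{proof}

\end{document}
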